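\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{donati}{Donati's theorem}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of long-time confinement\\ near polygonal vortex crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Donati proved that planar Euler vorticity concentrated at scale $\eps$ near certain polygonal vortex crystals stays within $\eps^\beta$ of the crystal up to time $\eps^{-\alpha}$, for all $\beta<1/2$ and $\alpha<\min(\beta/2,2-4\beta)$. We give a short proof whose only external input is the existence of the Yudovich flow. One monotone functional confines each blob, and one trigonometric sum gives all the required properties of the crystal. The proof reaches the endpoint exponent and needs no quantitative bound on the size of the vorticity. A brief supplement raises the exponent to $\min(\beta,2-4\beta)$.
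\end{abstract}

\section{Introduction}

Identify $\mathbb R^2$ with $\C$, and let $D(z,r)$ be the open disc of centre $z$ and radius $r$. The Euler equation and the point-vortex system are
\[
\partial_t\omega+(K*\omega)\cdot\nabla\omega=0,
\qquad
\dot z_j(t)=\sum_{k\ne j}\gamma_kK\bigl(z_j(t)-z_k(t)\bigr),
\qquad K(x)=\frac{i}{2\pi\bar x}.
\]
We use Yudovich's theorem \cite{Y,MP} in the following form. For bounded, compactly supported $\omega_0$ there is a unique global solution in $L^1\cap L^\infty$. Its velocity $K*\omega$ is bounded and continuous in $(t,x)$. This velocity generates a continuous flow $X_t$ of area-preserving homeomorphisms, and $\omega(t)=\omega_0\circ X_t^{-1}$.

Fix $N\ge4$, and put $n=N-1$ and $\zeta=e^{2\pi i/n}$. The crystal is
\begin{equation}\label{crystal}
z_j=\zeta^j,\quad\gamma_j=1\quad(1\le j\le n),
\qquad z_N=0,\quad\gamma_N=\frac{(N-2)(N-6)}{12},
\end{equation}
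and $z_j(t)$ denotes the point-vortex motion starting from it. We consider initial data
\begin{equation}\label{data}
\omega_0=\sum_{j=1}^N\gamma_j\mu_j,
\qquad \mu_j\text{ a bounded probability density supported in }D(z_j,\eps).
\end{equation}
The $j$-th \emph{blob} is $\mu_j(t)=\mu_j\circ X_t^{-1}$. For $N=6$ we have $\gamma_N=0$, so the crystal is a pentagon without a central vortex. In that case $\mu_N$ is a passive tracer, chosen arbitrarily, and no separate argument is needed. Set
\[
\tau_{\eps,\beta}=\sup\Bigl\{T\ge0:\ \supp\omega(t)\subset\bigcup_jD(z_j(t),\eps^\beta)\text{ for all }t\in[0,T]\Bigr\}.
\]

\begin{donati}[{\cite[Theorem 2.6]{D}}]
The intensity $\gamma_N$ lies in the stability range of Cabral and Schmidt \cite{CS},
\begin{equation}\label{range}
\frac{N^2-10N+16+\chi}{16}<\gamma_N<\frac{(N-2)^2}{4},
\end{equation}
where $\chi=1$ for odd $N$ and $\chi=0$ for even $N$. Consider a family of data \eqref{data} with $\|\omega_0\|_\infty\le M\eps^{-\eta}$ for fixed $M$ and $\eta\ge2$. If $\beta<1/2$ and $\alpha<\min(\beta/2,2-4\beta)$, then $\tau_{\eps,\beta}\ge\eps^{-\alpha}$ for all small $\eps$.
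\end{donati}

We prove the following form of it.

\begin{theorem}\label{main}
There is $c>0$, depending only on $N$, with the following property. If $0<\rho\le c$ and $0<\eps\le\rho^2$, then for all data \eqref{data} and all $j$,
\[
\supp\mu_j(t)\subset D(z_j(t),\rho)
\qquad\text{for }0\le t\le c\min(\rho^{-1/2},\rho^4\eps^{-2}).
\]
\end{theorem}

This contains Donati's theorem. For $0<\beta<1/2$ and small $\eps$, the choice $\rho=\eps^\beta$ gives
\[
\tau_{\eps,\beta}\ge c\,\eps^{-\min(\beta/2,\,2-4\beta)}.
\]
For $\beta\le0$ we have $\alpha<0$, and $\tau_{\eps,\beta}\ge\tau_{\eps,1/4}\ge1\ge\eps^{-\alpha}$ for small $\eps$. Finally, \eqref{range} holds because
\[
\gamma_N-\frac{N^2-10N+17}{16}=\frac{(N-3)(N+1)}{48}>0,
\qquad
\frac{(N-2)^2}{4}-\gamma_N=\frac{N(N-2)}6>0.
\]

Theorem~\ref{main} is proved in Sections~\ref{s:blob}--\ref{s:proof}. Section~\ref{s:longer}, which is not needed for Donati's theorem, adds the following.

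\begin{theorem}\label{longer}
Theorem~\ref{main} remains true with $\rho^{-1}$ in place of $\rho^{-1/2}$. In particular, $\tau_{\eps,\beta}\ge c\,\eps^{-\min(\beta,\,2-4\beta)}$ for $0<\beta<1/2$ and small $\eps$.
\end{theorem}

The supremum over $\beta$ of the exponent thus increases from $2/9$ to $2/5$.

\paragraph{Previous work.}
Butt\`a and Marchioro \cite{BM} proved confinement for times of order $|\log\eps|$ near any uniformly separated point-vortex motion, and for power-law times in some special cases. Donati and Iftimie \cite{DI} obtained every $\alpha<\min(\beta,2-4\beta)$ for a single blob at special points of bounded domains. Meyer \cite{M} reached times up to $\eps^{-1}|\log\eps|^{-1/2}$ for several separated blobs. He assumes that the blobs are almost radially decreasing, so his result does not cover \eqref{data}.

The only proof of Donati's theorem that I know is the original one. It estimates the moment of inertia, then the moments of all orders $4m$ by the method of Iftimie, Sideris and Gamblin \cite{ISG}, and then the mass far from the centre of a blob. This is combined with the $L^\infty$ bound to control the outermost particle. Several of these steps are imported from \cite{DI,ISG}. The stability of the crystal is imported from \cite{CS,R}.

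For one-signed vorticity with no exterior field, Cao, Fan and Wang \cite{CFW} recently improved the support bound $O((t\log t)^{1/4})$ of \cite{ISG} to $O(t^{1/4})$, even for $L^1$ data. They factor the interaction kernel for each moment $\int|x|^{4m+2}\omega$ and obtain a convolution inequality between these moments. They then bound the truncated generating function along a suitable curve, uniformly in the truncation.

\paragraph{What is new.}
Lemma~\ref{blob} confines a blob in an exterior field by one differential inequality for one functional, which has a pole on a slowly expanding circle. It uses no hierarchy of moments and no tail estimate, and its constants do not involve $\|\omega\|_\infty$. The functional is a close relative of the generating function of \cite{CFW}, and without an exterior field the lemma follows from their theorem, up to constants. Working directly with the pole replaces their kernel factorizations, convolution inequality and truncation by the single identity \eqref{identity}. The exterior field then costs one line.

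Lemma~\ref{linear} replaces the appeal to \cite{CS,R}. The computation that identifies $\gamma_N$ also gives the angular velocity and the whole linearized spectrum.

Several ideas are borrowed. The crystal \eqref{crystal}, and the strategy of combining vanishing strain with linear stability, are Donati's. Symmetrization and the cancellation of the first moment are as in \cite{ISG}. Barriers with a moving pole are familiar from spectral problems, for example \cite{BSS}. Fourier analysis of vortex polygons is classical \cite{H}.

\paragraph{Conventions.}
We rescale time by $2\pi$, so that from now on $K(x)=i/\bar x$. Constants $C$ and $O(\cdot)$ depend only on $N$, and $\C^N$ carries the maximum norm. The centre of the $j$-th blob and the field exerted on it by the others are
\[
b_j(t)=\int x\,\mu_j(t,x)\,dx,\qquad F_j(t,\cdot)=\sum_{k\ne j}\gamma_k\,K*\mu_k(t).
\]
Since $K$ is odd, the self-interaction does not move the centre:
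\begin{equation}\label{centre}
\dot b_j(t)=\int F_j(t,x)\,\mu_j(t,x)\,dx.
\end{equation}

\section{One blob}\label{s:blob}

Fix a blob and drop the index $j$.

\begin{lemma}\label{blob}
Suppose that $\supp\mu(0)$ has diameter at most $d$, and that $F(t,\cdot)$ is $L$-Lipschitz on $\supp\mu(t)$ for $0\le t\le T$, where $L>0$. Let $r\ge2d$ and $\kappa=5L+48|\gamma|d^2r^{-4}$. Then, for $0\le t\le T$,
\[
\supp\mu(t)\subset D\bigl(b(t),re^{\kappa t/2}\bigr),
\qquad
\int|x-b(t)|^2\mu(t,x)\,dx\le2d^2e^{\kappa t}.
\]
\end{lemma}

\begin{proof}
A \emph{particle} is a trajectory starting in $\supp\mu(0)$. Let $x=x(t)$ and $y=y(t)$ be the positions of two particles relative to $b(t)$. Write $\E_y$ for the average over the starting point of the second particle with respect to $\mu(0)$, and $\E$ for the average over both starting points, taken independently. Thus $\E_y\,y=0$. Since $\mu(t)$ is a bounded density, $\E_y|x-y|^{-1}$ is bounded, which justifies the uses of Fubini's theorem below. Put
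\[
a=r^2e^{\kappa t},\qquad s=\frac{|x|^2}a,\qquad\sigma=\frac{|y|^2}a,
\qquad P=\Im\frac{x}{x-y}=\Im\frac y{x-y}.
\]
The kernel $P$ changes sign when $x$ and $y$ are exchanged. Initially $s\le d^2/r^2\le1/4$, and we must show that no particle reaches $s=1$.

\medskip\noindent\emph{Step 1: the radial motion.}
By \eqref{centre}, $\dot x=\E_y[\gamma K(x-y)+F(b+x)-F(b+y)]$. Since $\Re(\bar xK(x-y))=P$ and $2|x||x-y|\le3|x|^2+|y|^2$, every particle satisfies
\begin{equation}\label{sdot}
\dot s\le\frac{2\gamma}a\,\E_yP+L(3s+\E\sigma)-\kappa s.
\end{equation}
Multiply $|x|^2-|y|^2=\bar x(x-y)+y(\bar x-\bar y)$ by $y/(a(x-y))$ and take imaginary parts. This gives
\begin{equation}\label{identity}
(s-\sigma)P=\frac{\Im(\bar xy)}a+\sigma Q,\qquad\text{with }|Q|\le1.
\end{equation}
The first term on the right has zero average in $y$, and modulus at most $\sqrt{s\sigma}$. Hence
\begin{equation}\label{two}
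s\,\E_yP=\E_y[\sigma(P+Q)],
\qquad\text{and}\qquad
|(s-\sigma)P|\le2\quad\text{if }s,\sigma\le1.
\end{equation}

\medskip\noindent\emph{Step 2: a monotone functional.}
In this step we work before any particle reaches $s=1$. Let $u=1/(1-s)$ and $v=1/(1-\sigma)$, and define
\[
\phi(0)=0,\qquad\phi'(s)=1+s^2u^2,\qquad
\Phi=\E\,\phi(s),\qquad\Psi=\E[s\phi'(s)].
\]
Since $\frac12\le(1-s)^2+s^2\le1$, we have $\frac12u^2\le\phi'(s)\le u^2$. Integration gives $\frac12su\le\phi(s)\le su$. In particular,
\begin{equation}\label{compare}
\E[\sigma v]\le2\Phi,\qquad\E[su^2]\le2\Psi.
\end{equation}
Use $\E P=0$ and the first part of \eqref{two}, and then symmetrize in $x$ and $y$:
\[
\E[\phi'(s)P]=\E[s\sigma u^2(P+Q)]
=\tfrac12\E[s\sigma(u^2-v^2)P]+\E[s\sigma u^2Q].
\]
Now $u^2-v^2=(s-\sigma)uv(u+v)$ and $|Q|\le1\le v$. The second part of \eqref{two} therefore gives
\[
\bigl|\E[\phi'(s)P]\bigr|\le3\,\E[\sigma v]\,\E[su^2]\le12\,\Phi\Psi.
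\]
Also $\E[\phi'(s)\sigma]\le\Psi$, because $\phi'$ is increasing and so $\E[(\phi'(s)-\phi'(\sigma))(s-\sigma)]\ge0$. Multiplying \eqref{sdot} by $\phi'(s)$ and averaging, we obtain
\[
\dot\Phi\le\Bigl(\frac{24|\gamma|}{r^2}\,\Phi+4L-\kappa\Bigr)\Psi.
\]
Put $\delta=2d^2/r^2$. By the choice of $\kappa$, we have $\dot\Phi\le0$ whenever $\Phi\le\delta$. Since $\Phi(0)\le\frac43d^2/r^2<\delta$, the functional $\Phi$ is nonincreasing and stays below $\delta$.

\medskip\noindent\emph{Step 3: no particle reaches the pole.}
Otherwise, by compactness, there is a first time $t_*\in(0,T]$ at which some particle has $s=1$. This particle has $\dot s(t_*)\ge0$. By \eqref{compare} and Fatou's lemma, the bound $\E[\sigma v]\le2\delta$ still holds at $t_*$. In particular, $\sigma<1$ almost everywhere. For $s=1$, \eqref{two} gives $|P|\le2v$, and then $|\E_yP|\le3\,\E[\sigma v]\le6\delta$. By \eqref{sdot},
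\[
\dot s(t_*)\le\frac{12|\gamma|\delta}{r^2}+4L-\kappa<0,
\]
a contradiction. This proves the first assertion. The second follows from $\phi(s)\ge s$, which gives $\E|x|^2\le a\Phi\le a\delta$.
\end{proof}

\section{The crystal}\label{s:crystal}

Let $z=(z_1,\dots,z_N)$ and $\nu=(n^2-1)/12$. Define a conjugate-linear map $A$ and a real-linear map $S$ on $\C^N$ by
\[
\overline{(Aw)_j}=-\sum_{k\ne j}\frac{\gamma_kw_k}{(z_j-z_k)^2},
\qquad Sw=-i(\nu w+Aw).
\]

\begin{lemma}\label{linear}
For every $j$,
\begin{equation}\label{sums}
\sum_{k\ne j}\frac{\gamma_k}{(z_j-z_k)^2}=0,
\qquad
\sum_{k\ne j}\frac{\gamma_k}{z_j-z_k}=\nu\bar z_j.
\end{equation}
In particular, $z_j(t)=e^{i\nu t}z_j$. Moreover, $\|e^{tS}\|\le C(1+t)$ for $t\ge0$, and $\C^N=\C z\oplus H$ for an $S$-invariant subspace $H$ on which $e^{tS}$ is uniformly bounded.
\end{lemma}

\begin{proof}
For $p\in\mathbb Z/n\mathbb Z$ put
\[
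\lambda_p=\sum_{k=1}^{n-1}\frac{\zeta^{kp}}{|1-\zeta^k|^2}
=-\sum_{k=1}^{n-1}\frac{\zeta^{k(p+1)}}{(1-\zeta^k)^2}.
\]
These numbers are real, $\lambda_{-p}=\lambda_p$, and $\sum_p\lambda_p=0$. For $0\le p\le n-1$, Parseval's identity gives
\[
2(\lambda_0-\lambda_p)=\sum_{k=1}^{n-1}\frac{|1-\zeta^{kp}|^2}{|1-\zeta^k|^2}
=\sum_{k=1}^{n-1}\Bigl|\sum_{l=0}^{p-1}\zeta^{kl}\Bigr|^2=np-p^2.
\]
Summing over $p$ gives $2n\lambda_0=n(n^2-1)/6$. Thus
\[
\lambda_p=\nu-\frac{p(n-p)}2,
\qquad\text{and}\qquad
g:=\lambda_{\pm1}=\frac{(n-1)(n-5)}{12}=\gamma_N.
\]

The vectors $e_p=(z_1^{p+1},\dots,z_n^{p+1},0)$, for $p\in\mathbb Z/n\mathbb Z$, together with $e_*=(0,\dots,0,1)$, form a basis of $\C^N$. The second expression for $\lambda_p$ gives the first $n$ components of $Ae_p$. The last component is the conjugate of $-\sum_{k\le n}z_k^{p-1}$, which vanishes unless $p=1$. So
\[
Ae_p=\lambda_pe_{-p}\quad(p\ne1),\qquad
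Ae_1=ge_{-1}-ne_*=:f,\qquad
Ae_*=-ge_1.
\]
Since $z=e_0$ and $\one:=(1,\dots,1)=e_{-1}+e_*$, it follows that
\[
A\one=0,\qquad Az=\nu z,\qquad Af=g(g+n)e_1.
\]
The relation $A\one=0$ is the first identity in \eqref{sums}. The second follows from it and $Az=\nu z$, on writing $1/(z_j-z_k)=(z_j-z_k)/(z_j-z_k)^2$.

As $g+n>0$, we may replace $e_{-1},e_*$ in the basis by $f,\one$. The new basis diagonalizes the complex-linear map $A^2$:
\[
\begin{array}{c|cccc}
\text{eigenvector}&z&e_p\ \ (2\le p\le n-2)&e_1,\ f&\one\\[2pt]\hline
\rule{0pt}{13pt}\text{eigenvalue}&\nu^2&\lambda_p^2&g(g+n)=\nu^2-2\nu&0
\end{array}
\]
Every eigenvalue but the first is less than $\nu^2$. For $\lambda_p^2$ this holds because $0<p(n-p)/2\le n^2/8<2\nu$. Let $H$ be the complex span of the listed eigenvectors other than $z$. It is invariant under $A$, and hence under $S$.

Since $A$ is conjugate-linear, $S^2=A^2-\nu^2$. Each coordinate $q(t)$ of $e^{tS}w$ in the new basis therefore solves $\ddot q=-\Omega^2q$, with $\Omega=0$ for the coordinate along $z$ and $\Omega>0$ for the others. The former grows at most linearly and the latter are bounded.
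\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:proof}

We take $c$ small; the constants $C$ below do not depend on it. The function
\[
R(t)=\max_j\ \max_{x\in\supp\mu_j(t)}|x-z_j(t)|
\]
is continuous, and $R(0)\le\eps<\rho$. Let $T_0=c\min(\rho^{-1/2},\rho^4\eps^{-2})$, and let $T\le T_0$ be maximal such that $R\le\rho$ on $[0,T]$. It suffices to show that $R\le3\rho/4$ on $[0,T]$, since this forces $T=T_0$. On this interval, distinct blobs are at distance at least $1/C$.

\medskip\noindent\emph{Each blob stays within $\rho/2$ of its centre.}
We have $F_j=i\overline{G_j}$, where
\[
G_j(x)=\sum_{k\ne j}\gamma_k\int\frac{\mu_k(t,y)}{x-y}\,dy
\]
is holomorphic near the disc $|x-z_j(t)|\le\rho$. On that disc, \eqref{sums} gives
\[
G_j'(x)=-e^{-2i\nu t}\sum_{k\ne j}\frac{\gamma_k}{(z_j-z_k)^2}+O(\rho)=O(\rho).
\]
Apply Lemma~\ref{blob} with $L=C\rho$, $d=2\eps$ and $r=\rho/4$. The condition $r\ge2d$ holds because $\eps\le\rho^2\le c\rho$. We have
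\begin{equation}\label{kappa}
\kappa T\le C(\rho+\eps^2\rho^{-4})T\le2Cc\le1.
\end{equation}
As $e^{1/2}<2$, it follows that $\supp\mu_j(t)\subset D(b_j(t),\rho/2)$ on $[0,T]$.

\medskip\noindent\emph{Each centre stays within $\rho/4$ of its point vortex.}
Fix a time and an angle $\theta$. Write the points of the $j$-th blob as $e^{i\theta}(z_j+\xi_j)$, and let $\E$ average independently over the blobs. Then $b=(b_1,\dots,b_N)$ equals $e^{i\theta}(z+w)$, where $w_j=\E\xi_j$. By \eqref{centre},
\[
\dot b_j=ie^{i\theta}\,\overline{\sum_{k\ne j}\gamma_k\,\E\,\frac1{z_j-z_k+\xi_j-\xi_k}}\,.
\]
Insert $\frac1{\Delta+h}=\frac1\Delta-\frac h{\Delta^2}+\frac{h^2}{\Delta^2(\Delta+h)}$ with $\Delta=z_j-z_k$ and $h=\xi_j-\xi_k$. Since $|\Delta+h|\ge1/C$, the identities \eqref{sums} give
\begin{equation}\label{taylor}
\dot b=ie^{i\theta}(\nu z-Aw)+O\bigl(\max_k\E|\xi_k|^2\bigr).
\end{equation}
Take $\theta=\nu t$. Then $|\xi_k|\le\rho$, and \eqref{taylor} becomes $\dot w=Sw+O(\rho^2)$, with $|w(0)|\le\eps\le\rho^2$. By Duhamel's formula and Lemma~\ref{linear},
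\[
|b(t)-e^{i\nu t}z|=|w(t)|\le C(1+T)^2\rho^2\le2C(\rho+c^2)\rho\le\rho/4.
\]

Together, the two bounds give $R\le3\rho/4$ on $[0,T]$. \qed

\section{Supplement: proof of Theorem~\ref{longer}}\label{s:longer}

Repeat Section~\ref{s:proof} with $T_0=c\min(\rho^{-1},\rho^4\eps^{-2})$. The bound \eqref{kappa} still holds. By Lemma~\ref{blob}, each blob stays within $\rho/2$ of its centre and has variance at most $C\eps^2$. Hence the error in \eqref{taylor} is $O(|w|^2+\eps^2)$, for any choice of $\theta$. It remains to control the centres.

The linear growth of $e^{tS}$ is only a drift of the angle of rotation, and we absorb it into $\theta$. Let $q(w)z$ be the projection of $w$ on $\C z$ along $H$. Define $\theta(t)$ by
\[
\dot\theta=\nu-2\nu\Re q(w),\qquad w=e^{-i\theta}b(t)-z,\qquad\theta(0)=0.
\]
This scalar equation is globally Lipschitz in $\theta$, so it has a solution on $[0,T]$. From $Az=\nu z$ we get $S(qz)=-2i\nu(\Re q)z$ for $q\in\C$. Thus \eqref{taylor} gives
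\[
\dot w=-i\dot\theta(z+w)+i(\nu z-Aw)+O(|w|^2+\eps^2)=S_0w+O(|w|^2+\eps^2),
\]
where $S_0w=S(w-q(w)z)$. The map $S_0$ vanishes on $\C z$ and equals $S$ on $H$, so $e^{tS_0}$ is uniformly bounded. By Duhamel's formula, there is $C_1\ge1$, depending only on $N$, such that
\[
|w(t)|\le C_1\eps+C_1\int_0^t\bigl(|w(t')|^2+\eps^2\bigr)\,dt'.
\]
Note that $\eps T\le c\rho$. As long as $|w|\le2C_1\eps$, the right side is at most $C_1\eps(1+5C_1^2c\rho)$, which is less than $2C_1\eps$ for small $c$. By continuity, $|w|\le2C_1\eps$ on $[0,T]$. Therefore
\[
|b(t)-e^{i\nu t}z|\le|w(t)|+|\theta(t)-\nu t|\le C\eps(1+T)\le C(\rho+c)\rho\le\rho/4.
\]
Again $R\le3\rho/4$ on $[0,T]$, and so $T=T_0$. \qed

\end{document}
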